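\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Strong solutions of the kinetic porous medium equation]{Strong solutions and optimal regularity\\ for the kinetic porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the equation $\partial_tf+v\cdot\nabla_xf=\Delta_vf^m$ with $m>1$ and nonnegative integrable data, the transport derivative of $f$ and the velocity Hessian of $f^m$ are shown to be integrable functions, with a bound by the mass alone. Sobolev regularity in position and in velocity is obtained at the critical exponents, which cannot be improved. The pointwise Aronson--B\'enilan inequality is shown to fail for every $m>1$ in every dimension.
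\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We determine the regularity of nonnegative solutions to the kinetic porous medium equation
\begin{equation}\label{kpme}
\left\{\begin{aligned}
Yf:=\partial_tf+v\cdot\nabla_xf&=\Delta_vf^m&&\text{in }(0,\infty)\times\R^d_x\times\R^d_v,\\
f(0)&=f_0&&\text{in }\R^{2d},
\end{aligned}\right.
\end{equation}
where $d\ge1$, $m>1$ and $0\le f_0\in L^1(\R^{2d})$. The diffusion acts on the velocity only, and it switches off in vacuum. Regularity in $x$ must therefore be generated through the transport, at a rate that degenerates with $f$.

For the porous medium equation $\partial_tu=\Delta u^m$, much of the theory rests on two estimates. One is the inequality $\partial_tu\ge-Cu/t$ of Aronson and B\'enilan \cite{AB}. The other is the bound $t\|\partial_tu(t)\|_{L^1}\le C\|u_0\|_{L^1}$ of B\'enilan and Crandall \cite{BC}, by which every solution is a strong one. The latter comes from a rescaling of amplitude and time that leaves space fixed. Equation \eqref{kpme} has no such symmetry, because rescaling time at fixed $v$ forces a dilation of $x$. Brigati, Carlier and Dolbeault \cite[Section 2.4]{BCD} point out that a regularity theory for \eqref{kpme} remains to be developed, and the Besov estimates of Hao, Wu and Zhang \cite{HWZ} cover only the powers $m\le1$. For $m>1$ this raises three questions. Are solutions strong? How many derivatives do they gain in $x$ and in $v$? Is there an Aronson--B\'enilan inequality? We answer all three.

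Our first result is a time-averaged B\'enilan--Crandall estimate, which also controls the full velocity Hessian and the Fisher information. Entropy solutions are defined in Section~\ref{sec:prel}.

\begin{thm}\label{thm:strong}
Let $m>1$ and $0\le f_0\in L^1(\R^{2d})$. Then \eqref{kpme} has a unique entropy solution $f$. It is continuous for $t>0$ and satisfies
\begin{equation}\label{smoothing}
\|f(t)\|_{L^\infty}\lesssim\big(t^{-2d}\|f_0\|_{L^1}\big)^{\frac1{1+d(m-1)}}.
\end{equation}
The distributions $Yf$, $D_v^2f^m$ and $\nabla_vf^{m/2}$ are functions, and for all $T>0$
\begin{equation}\label{BC}
\frac1T\int_0^Tt\,\Big(\|Yf(t)\|_{L^1}+\|D_v^2f^m(t)\|_{L^1}+\|\nabla_vf^{m/2}(t)\|_{L^2}^2\Big)\dd t\lesssim\|f_0\|_{L^1}.
\end{equation}
The constants depend only on $d$ and $m$.
\end{thm}

The second result identifies the gain of derivatives for $f$ and its powers. We write $[\,\cdot\,]_{\sigma,p;x}$ and $[\,\cdot\,]_{\sigma,p;v}$ for the seminorms of $L^p_vW^{\sigma,p}_x$ and $L^p_xW^{\sigma,p}_v$, see \eqref{seminorm}.

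\begin{thm}\label{thm:sob}
Let $f$ be as in Theorem \ref{thm:strong} and let $T>0$.
\begin{enumerate}
\item Let $\mu\in(0,\frac{m+2}3]$, $\sigma:=\frac{2\mu}{m+2}$ and $p:=\frac{m+2}{3\mu}$. Then
\[
\frac1T\int_0^Tt\,[f^\mu(t)]_{\sigma,p;x}^p\dd t\lesssim\|f_0\|_{L^1}.
\]
\item Let $\mu\in(0,m)$, $\sigma:=\frac{2\mu}m$ and $p:=\frac m\mu$. Then
\[
\frac1T\int_0^Tt\,[f^\mu(t)]_{\sigma,p;v}^p\dd t\lesssim\|f_0\|_{L^1}.
\]
\item There is $0\le f_0\in L^1\cap L^\infty$ such that, for all $\mu$ and $p$ as in {\rm(i)} or {\rm(ii)}, the corresponding integral over $(1,2)$ is infinite when $\sigma$ is replaced by any $\sigma'\in(\sigma,2)$.
\end{enumerate}
The constants depend only on $d$, $m$ and $\mu$.
\end{thm}

In particular, $f$ has exactly $\frac2{m+2}$ derivatives in $x$ in $L^{(m+2)/3}$, and exactly $\frac2m$ derivatives in $v$ in $L^m$. Both endpoints are attained.

For $m=1$, positive solutions satisfy $Yf\ge-2df/t$, see Pascucci and Polidoro \cite{PP} and Huang \cite{Hua}. Thus an Aronson--B\'enilan inequality holds if either the transport or the nonlinearity is removed. It is lost when both are present.

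\begin{thm}\label{thm:AB}
Let $d\ge1$ and $m>1$. For every $N\ge1$ there is $0\le f_0\in C_c(\R^{2d})$ whose solution violates the inequality
\[
Yf\ge-\frac Nt\,f\qquad\text{in }\mathcal D'((0,1)\times\R^{2d}).
\]
\end{thm}

Consequently, no bound $\Delta_vP\ge-N/t$ holds in general for the pressure $P=\frac m{m-1}f^{m-1}$. We do not know whether \eqref{BC} remains true without the average in time.

Theorem \ref{thm:strong} and the estimates of Theorem \ref{thm:sob} follow from a single inequality. To a point $z$ with $f(z)>0$ we attach the radius $\varrho(z)$ of the largest intrinsic kinetic cylinder on which $f$ stays within a factor $2$ of $f(z)$. On that cylinder the equation is nondegenerate, and every quantity above is controlled by $f/\varrho^2$. Proposition \ref{prop:main} bounds the integral of $f/\varrho^2$ by the mass. A maximal cylinder either dissipates a definite amount of entropy at its own level, or it is close to a point where $f$ is much larger. Cylinders of the first kind are paid for by the dissipation, which we estimate one level at a time. Those of the second kind are charged to higher levels with a small factor and absorbed.

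\textbf{Comments on earlier work:} The fundamental solution of \eqref{kpme} was found in \cite{BCD} for $|m-1|<1/d$. That paper also proves existence, uniqueness and intermediate asymptotics for data trapped between two self-similar profiles, and it observes that the equation preserves quadratic pressures. Bouin, Dolbeault and Mellet \cite{BDM} study existence, uniqueness and diffusion limits for the equation with friction. The closest regularity result is in \cite{HWZ}. For $0<m\le1$ and $f_0\in L^1\cap L^2$, it gives any number of derivatives below $2/3$ in $x$ and below $2$ in $v$, measured in $L^1$. These thresholds are the limits of our exponents for $\mu=1$ as $m\searrow1$. To our knowledge, neither strong solutions nor Sobolev regularity in $x$ had been obtained for general integrable data when $m>1$.

Without transport, optimal Sobolev regularity is due to Gess \cite{Ges} and to Gess, Sauer and Tadmor \cite{GST}, who also allow signed solutions and a source. The exponents in Theorem~\ref{thm:sob}\,(ii) are the endpoints of their ranges. Bounding the entropy dissipation at each level separately is a technique from the kinetic formulation of degenerate equations \cite{CP,GST}.

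We rely on the linear De Giorgi theory for kinetic equations \cite{GIMV}, in the form given by Guerand and Mouhot \cite{GM}. The continuity proof adapts the intrinsic scaling of DiBenedetto and Friedman \cite{DF}. The selection of points in Lemma \ref{lem:select} is a doubling argument in the manner of Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS}. Deducing integral estimates from a regularity scale is an idea found, for other equations, in work of Vasseur \cite{Vas} and of Cheeger and Naber \cite{CN}.

\textbf{Organization of the paper:} Section \ref{sec:prel} fixes the geometry and the notion of solution. Section \ref{sec:opt} uses explicit solutions to prove Theorem \ref{thm:sob}\,(iii) and Theorem \ref{thm:AB}. The estimate for the regularity radius is established in Section \ref{sec:radius}, and Section \ref{sec:appl} derives the remaining results from it. The appendices contain the construction of solutions and the estimates away from vacuum.

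\section{Preliminaries, Notation and Cylinders}\label{sec:prel}

We write $a\lesssim b$ if $a\le Cb$ with $C=C(d,m)$, and $a\sim b$ if also $b\lesssim a$. Further dependencies are indicated. For $G$ on $\R^{2d}$, $0<\sigma<2$ and $p\ge1$ we set
\begin{equation}\label{seminorm}
[G]_{\sigma,p;x}^p:=\int_{\R^{3d}}\frac{|G(x+h,v)-2G(x,v)+G(x-h,v)|^p}{|h|^{d+\sigma p}}\dd h\dd x\dd v,
\end{equation}
and we define $[G]_{\sigma,p;v}$ in the same way. These are equivalent to the Sobolev--Slobodecki\u{\i} seminorms if $\sigma\neq1$, and to the $H^1$ seminorms if $(\sigma,p)=(1,2)$.

Points are denoted by $z=(t,x,v)$, and $z_0\circ z:=(t_0+t,\,x_0+x+tv_0,\,v_0+v)$. For a level $M>0$ and a radius $r>0$ let $a:=M^{(m-1)/2}$ and
\[
C^M_r:=\{|t|<r^2,\ |x|<ar^3,\ |v|<ar\},\qquad Q^M_r:=C^M_r\cap\{t<0\}.
\]
We put $C^M_r(z):=z\circ C^M_r$ and $Q^M_r(z):=z\circ Q^M_r$, and we omit $M$ if $M=1$. With $n:=4d+2$ we have $|C^M_r(z)|=|C_1|M^{d(m-1)}r^n$. For $L\ge1$, one checks directly that
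\begin{equation}\label{geom}
\begin{gathered}
C^M_r\circ C^M_{r'}\subset C^M_{r+r'},\qquad
z'\in C^M_r(z)\ \Rightarrow\ z\in C^M_{2r}(z'),\\
C^M_r\subset C^{LM}_r\subset C^M_{L^{(m-1)/2}r}.
\end{gathered}
\end{equation}
The \emph{rescaling of $f$ on $C^M_r(z_0)$} is the function
\[
g(t,x,v):=M^{-1}f\big(z_0\circ(r^2t,ar^3x,arv)\big).
\]
In the \emph{free variables} $w=(y,v)$, where $y:=x-tv$, the operator $Y$ becomes $\partial_t$ and $\nabla_v$ becomes $X:=\nabla_v-t\nabla_y$.

\begin{defn}
A function $0\le f\in L^\infty_{loc}(\Omega)$ is an \emph{entropy solution} in an open set $\Omega\subset\R^{1+2d}$ if $\nabla_vf^{(m+1)/2}\in L^2_{loc}(\Omega)$ and if, for every convex $\eta\in C^2([0,\infty))$,
\begin{equation}\label{entropy}
q_\eta:=\Delta_v\beta(f)-Y\eta(f)\ge\eta''(f)\,\cE(f)\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
Here $\beta'(s)=ms^{m-1}\eta'(s)$ and $\cE(f):=\frac{4m}{(m+1)^2}|\nabla_vf^{(m+1)/2}|^2$. An entropy solution of \eqref{kpme} is one in $(0,\infty)\times\R^{2d}$ that belongs to $C([0,\infty);L^1)$, has $f(0)=f_0$, and is bounded on $\{t>t_0\}$ for every $t_0>0$.
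\end{defn}

This is the notion of \cite{CP}, written for \eqref{kpme}. The choices $\eta(s)=\pm s$ give the equation itself. Rescalings of entropy solutions are entropy solutions. On $\{f>0\}$ we define the Fisher density $\cI(f):=\cE(f)/f=mf^{m-2}|\nabla_vf|^2$, and we set $\cI(f):=0$ elsewhere. Under rescaling, $\cI(f)=Mr^{-2}\,\cI(g)$.

We need two results on the linear equation $Yu=\dv_v(A\nabla_vu)$, where $A$ is measurable and $0<A_0\le A\le A_1$. A bounded function $u$ with $\nabla_vu\in L^2$ is a \emph{subsolution} if $YG(u)\le\dv_v(A\nabla_vG(u))$ in $\mathcal D'$ for all $G\in C^2$ with $G',G''$ bounded and nonnegative. It is a \emph{supersolution} if $-u$ is a subsolution. Let $r_*:=1/40$, $t_*:=19r_*^2/2$ and $z_*:=(-t_*,0,0)$.

\begin{thm}[{\cite[Theorems 5 and 7]{GM}}]\label{thm:linear}
There are $\zeta,\alpha_0,C>0$, depending only on $d,A_0,A_1$, with the following properties.
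\begin{enumerate}
\item Every supersolution $u\ge0$ in $Q_1$ satisfies $\big(\int_{Q_{r_*}(z_*)}u^\zeta\big)^{1/\zeta}\le C\inf_{Q_{r_*}}u$.
\item Every bounded distributional solution $u$ in $Q_2$ with $\nabla_vu\in L^2(Q_2)$ satisfies $[u]_{C^{\alpha_0}(Q_1)}\le C\|u\|_{L^2(Q_2)}$.
\end{enumerate}
\end{thm}

\section{Optimality of the Estimates via Explicit Solutions}\label{sec:opt}

This section uses Theorem \ref{thm:strong} and Lemma \ref{lem:kato}, whose proofs do not depend on it. Let $b:=d(m-1)/2$ and $\kappa_0>0$. Suppose that the symmetric invertible $2\times2$ matrix $\Sigma(t)$ solves
\begin{equation}\label{ode}
\Sigma'=4\kappa\,\mathsf A,\qquad\kappa:=\kappa_0|\det\Sigma|^{-b},\qquad
\mathsf A(t):=\begin{pmatrix}t^2&-t\\-t&1\end{pmatrix}.
\end{equation}
In free variables define
\begin{equation}\label{explicit}
P:=\kappa\,\big(1-w\cdot(\Sigma^{-1}\otimes I_d)w\big),\qquad F:=\Big(\frac{m-1}mP_+\Big)^{\frac1{m-1}}.
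\end{equation}
We have $X\cdot XP=-2d\kappa\tr(\mathsf A\Sigma^{-1})$, and hence $\kappa'/\kappa=(m-1)X\cdot XP$. Moreover, $|XP|^2=4\kappa^2\,w\cdot(\Sigma^{-1}\mathsf A\Sigma^{-1}\otimes I_d)w$. It follows that
\[
\partial_tP=(m-1)P\,X\cdot XP+|XP|^2,
\]
so that $F$ solves $YF=\Delta_vF^m$ in $\{P>0\}$. Since $\nabla_wP\ne0$ on $\{P=0\}$, the function $P^{\frac1{m-1}-1}1_{\{P>0\}}$ is locally integrable. Therefore $YF$, $D_v^2F^m$ and $\cE(F)$ are locally integrable functions. By the chain rule, $F$ satisfies \eqref{entropy} with equality.

\subsection{Sharpness of the Sobolev Exponents}

\begin{proof}[Proof of Theorem \ref{thm:sob}\,{\rm(iii)}]
Take $\Sigma(0)=I_2$. Then $\Sigma$ increases and $\kappa$ decreases, so $F$ exists for all $t\ge0$ and has compact support on bounded time intervals. Let $\lambda_j:=2^{-j}$ and $a_j:=\lambda_j^{(m-1)/2}$ for $j\ge1$. The function $\lambda_jF(t,x/a_j,v/a_j)$ is a solution whose mass is a fixed multiple of $\lambda_ja_j^{2d}$. Take $n_j:=\lceil j^{-2}\lambda_j^{-1}a_j^{-2d}\rceil$ copies of it. Translate all copies in $x$ so that the $x$-projections of their supports for $0\le t\le3$ are at mutual distance at least $3$.

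The sum $f$ of all copies is a bounded entropy solution for $0<t<3$ and lies in $C([0,3];L^1)$. By Lemma \ref{lem:kato} it agrees there with the solution of \eqref{kpme} with datum $f(0)$. Near a copy of generation $j$, restrict the integral in \eqref{seminorm} to $|h|<a_j$. For either seminorm this gives
\[
\int_1^2[f^\mu(t)]^p_{\sigma',p}\dd t\ \ge\ c\sum_jn_j\lambda_j^{\mu p}a_j^{2d-\sigma'p}\ \ge\ c\sum_jj^{-2}\lambda_j^{\mu p-1-\sigma'p(m-1)/2}
\]
with some $c>0$. In both (i) and (ii), the last exponent vanishes for $\sigma'=\sigma$. It is negative for $\sigma'>\sigma$, and then the series diverges.
\end{proof}

\subsection{Failure of the Aronson--B\'enilan Inequality}

We now take $\Sigma$ indefinite. Convexity of the pressure in $y$ amplifies its concavity in $v$, and at $t=0$ the operator $X\cdot X$ sees only the latter.

\begin{proof}[Proof of Theorem \ref{thm:AB}]
We shift time and work on $[-1,0]$. Constants in this proof may depend on $N$.

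\smallskip\noindent\textit{Step 1: An unbounded counterexample.}
Solve \eqref{ode} backwards from $\Sigma(0)=\diag(-\eps,1)$ with $\kappa_0:=N\eps^b$, so that $\kappa(0)=N$. We claim that the solution exists on $[-1,0]$ if $\eps$ is small. Write
\[
\Sigma=\Sigma(0)-B,\qquad B(t):=4\int_t^0\kappa\,\mathsf A\dd t',\qquad Z:=1+B_{11}/\eps .
\]
As long as $B_{22}\le\frac12$, we have
\[
-\det\Sigma=(\eps+B_{11})(1-B_{22})+B_{12}^2\ge\eps Z/2,\qquad\text{hence}\qquad\kappa\le2^bNZ^{-b}.
\]
Since $|Z'|=4t^2\kappa/\eps$, it follows that $Z^{b+1}\le1+C/\eps$. Thus $B_{11}\le\eps(1+C/\eps)^{1/(b+1)}$, which tends to zero with $\eps$. Splitting the integral that defines $B_{22}$ at $|t'|=\tau:=2^{-b-5}/N$, we find
\[
B_{22}\le2^{b+2}N\tau+\tau^{-2}B_{11}\le\tfrac14
\]
for small $\eps$. The claim follows by continuation. Fix such an $\eps$.

At the origin $(0,0,0)$ we have $P=N$, $\nabla_vP=0$ and $\Delta_vP=-2dN$. Since $YF=\dv_v(F\nabla_vP)$, we get $YF=-2dNF$ there. By continuity,
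\begin{equation}\label{violation}
YF+\frac N{t+1}F<0\qquad\text{at all points with $t<0$ close to the origin.}
\end{equation}

\smallskip\noindent\textit{Step 2: Truncation.}
Let $\chi\in C_c^\infty(\R^{2d};[0,1])$ equal $1$ near $0$. Let $f_k$ be the solution that starts at time $-1$ from $\chi(w/k)F(-1,w)$. It is bounded by the supremum of its datum, see the proof of Theorem~\ref{thm:strong}. Let $\psi:=(1+|w|^2)^{-l}$ with $l$ so large that $(1+F^m)\psi$ is integrable. Then $|X\cdot X\psi|\le C(1+|w|^2)^{-1}\psi$ on $[-1,0]$. Furthermore,
\[
(f_k^m-F^m)_+\le C_k(f_k-F)_+,\qquad(F^m-f_k^m)_+\le C(1+|w|^2)(F-f_k)_+,
\]
where $C$ does not depend on $k$. Test the inequality of Lemma \ref{lem:kato} with $\psi$, using a cut-off at infinity. Gronwall's lemma gives first $f_k\le F$ and then
\[
\sup_{-1\le t\le0}\int(F-f_k)\psi\dd w\le C\int(1-\chi(w/k))F(-1,w)\psi\dd w\longrightarrow0 .
\]
If $Yf_k+Nf_k/(t+1)\ge0$ held for all $k$, the same would be true for $F$. This contradicts \eqref{violation}.
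\end{proof}

\section{Regularity Radius Approach}\label{sec:radius}

We first establish a modulus of continuity that is invariant under rescaling. It is then used to estimate the regularity radius.

\subsection{Continuity}

The following lemma involves only the levels below $k$.

\begin{lem}\label{lem:DG}
There is $\nu=\nu(d,m)\in(0,1)$ with the following property. Let $g\ge0$ be bounded in $Q:=Q^k_r(z_0)$ with $\nabla_vg^{(m+1)/2}\in L^2_{loc}(Q)$. Assume that $g$ satisfies \eqref{entropy} for all convex $\eta\in C^2$ that vanish on $[k,\infty)$. If $|\{g<k\}\cap Q|\le\nu|Q|$, then $g\ge k/2$ a.e.\ in $Q^k_{r/2}(z_0)$.
\end{lem}

\begin{proof}
By rescaling, $Q=Q_1$ and $k=1$. Let $k_j=r_j:=\frac12+2^{-j-1}$, $r_j':=\frac12(r_j+r_{j+1})$ and $A_j:=|\{g<k_j\}\cap Q_{r_j}|$. If $\eta$ is convex and vanishes on $[k_j,\infty)$, we normalize $\beta$ to vanish there too, so that $0\le\beta\le m\eta$. Testing the nonnegative measure $q_\eta$ with a cut-off gives
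\begin{equation}\label{qbound}
q_\eta(Q_{r_j'})\lesssim4^j\|\eta\|_\infty A_j,
\end{equation}
since the term at the final time has a favorable sign.

Choose a smooth $h$ with $h=1$ on $[0,k_{j+1}]$, $h=0$ on $[k_j,\infty)$ and $|h^{(i)}|\lesssim2^{ij}$ for $i\le2$. Let $\eta_+,\eta_-,\eta_0$ vanish on $[k_j,\infty)$ and satisfy $\eta_\pm''=(h'')_\pm$ and $\eta_0''=(h')^2$. Then $h=\eta_+-\eta_-$, and
\[
(Y-\Delta_v)h(g)=q_{\eta_-}-q_{\eta_+}+\dv_v\big((mg^{m-1}-1)\nabla_vh(g)\big).
\]
As $h'$ is supported in $[\frac12,k_j]$, the Cauchy--Schwarz inequality and \eqref{entropy} yield
\[
\|\nabla_vh(g)\|_{L^1(Q_{r_j'})}\lesssim A_j^{1/2}q_{\eta_0}(Q_{r_j'})^{1/2}.
\]
Let $\varphi$ be a cut-off that equals $1$ on $Q_{r_{j+1}}$ and vanishes on $\{t<0\}\setminus Q_{r_j'}$. By \eqref{qbound}, in $\{t<0\}$ we have
\[
(Y-\Delta_v)(\varphi h(g))=G_0+\dv_vG_1,
\]
where the measure $G_0$ and the field $G_1$ have total mass at most $C^{j+1}A_j$.

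Kolmogorov's fundamental solution is a Gaussian with widths $t^{3/2}$ in $x$ and $t^{1/2}$ in $v$. Its $L^p(\R^{2d})$ norm is $O(t^{-2d(1-1/p)})$, and a derivative in the velocity of the pole costs a factor $t^{-1/2}$. Both kernels thus lie in $L^p((0,1)\times\R^{2d})$ for $1<p<\frac n{n-1}$. Fix such a $p$. By Duhamel's formula and Minkowski's inequality,
\[
A_{j+1}\le\|\varphi h(g)\|_{L^p(\{t<0\})}^p\le(C^{j+1}A_j)^p .
\]
Hence $A_j\to0$ if $\nu$ is small enough.
\end{proof}

\begin{prop}\label{prop:holder}
Every entropy solution $f$ has a continuous representative. There is $\alpha=\alpha(d,m)>0$ such that, if $f\le M$ in $C^M_r(z)$, then
\[
\osc_{C^M_{r'}(z)}f\lesssim M(r'/r)^\alpha\qquad\text{for }0<r'\le r.
\]
\end{prop}

\begin{proof}
\textit{Step 1: An alternative.}
Let $g\le1$ be an entropy solution in a neighborhood of $\overline{Q_1}$. We claim that there are $\theta,c\in(0,1)$, depending only on $d$ and $m$, such that
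\begin{equation}\label{alt}
\text{either}\quad g\le1-c\ \text{ in }Q_\theta,\qquad\text{or}\quad g\ge c\ \text{ in }Q_\theta .
\end{equation}
Apply \eqref{entropy} to convex approximations of $s\mapsto G(\max\{s,\frac12\})$. This shows that $u:=1-\max\{g,\frac12\}$ is a nonnegative supersolution of the linear equation with $A=m\max\{g,\frac12\}^{m-1}$. If
\[
|\{g<\tfrac12\}\cap Q_{r_*}(z_*)|>\nu|Q^{1/2}_{r_*}|,
\]
then Theorem \ref{thm:linear}\,(i) gives the first case of \eqref{alt}.

Otherwise Lemma \ref{lem:DG} applies in $Q^{1/2}_{r_*}(z_*)\subset Q_{r_*}(z_*)$. It gives $g\ge\frac14$ on $(-t_*-r_*^2/4,-t_*)\times U$, where $U\subset B_1\times B_1$ is a fixed neighborhood of the origin. Let $R:=\nu^{-1/2}$, and choose $k\le\frac14$ so small that $Q^k_R\subset\R\times U$. This is possible because $m>1$. On $Q^k_R$ define
\[
\tilde g:=g\ \text{ for }t>-t_*-r_*^2/8,\qquad\tilde g:=k\ \text{ for }t\le-t_*-r_*^2/8.
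\]
Then $\tilde g\ge k$ for $t<-t_*$. Hence $\tilde g$ satisfies \eqref{entropy} for all convex $\eta$ that vanish on $[k,\infty)$. Moreover, $\{\tilde g<k\}$ occupies at most the fraction $t_*/R^2\le\nu$ of $Q^k_R$. By Lemma \ref{lem:DG}, $g\ge k/2$ in $Q^k_{R/2}\cap\{t>-t_*\}$. This is the second case of \eqref{alt}.

\smallskip\noindent\textit{Step 2: Iteration.}
By rescaling, it suffices to treat a solution $g\le1$ in $C_1$. Step 1, applied on $Q_{1/2}((\theta^2/8,0,0))$, gives the alternative \eqref{alt} in $C_{\theta/4}$. We rename $\theta/4$ as $\theta$, and we set $M_j:=(1-c)^j$ and $\rho:=\theta(1-c)^{(m-1)/2}$. As long as the first case occurs, repeated rescaling and \eqref{geom} give
\[
g\le M_j\quad\text{in }C^{M_j}_{\theta^j}\supset C_{\rho^j}.
\]
If the second case first occurs at step $j$, then $cM_j\le g\le M_j$ in $C^{M_j}_{\theta^{j+1}}$. Theorem \ref{thm:linear}\,(ii), applied to the rescaling, then gives $\osc_{C_{s\rho^j}}g\lesssim M_js^{\alpha_0}$ for $s\le1$. In all cases $\osc_{C_s}g\lesssim s^\alpha$, if $\alpha\le\alpha_0$ is so small that $1-c\le\rho^\alpha$. This bound on the essential oscillation is available at every point, which also gives the continuous representative.
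\end{proof}

\subsection{The Regularity Radius}

For the rest of this section, $I$ is a bounded open interval and $f$ is a bounded, integrable entropy solution in $I\times\R^{2d}$. Fix
\[
\gamma:=\frac1{4n},\qquad\vartheta:=2^{-\gamma},\qquad K_0:=1+\frac1{1-\vartheta},\qquad K:=2^{\frac{m+1}2}K_0,
\]
and put
\[
\delta(z):=\operatorname{dist}(t,\partial I),\qquad s(z):=\frac{\delta(z)^{1/2}}{4K}.
\]
If $|t'-t|<(2Ks(z))^2$, then $\frac34\delta(z)\le\delta(z')\le\frac54\delta(z)$. In particular $t'\in I$, and $s(z')$ is within a factor $2$ of $s(z)$. We use this without further comment.

For $f(z)>0$ the \emph{regularity radius} is
\[
\varrho(z):=\sup\big\{r\le s(z):\ \tfrac12f(z)\le f\le2f(z)\text{ in }C^{f(z)}_r(z)\big\},
\]
and we write $W(z):=C^{f(z)}_{\varrho(z)}(z)$. The function $\varrho$ is positive and upper semicontinuous on $\{f>0\}$. By Proposition \ref{prop:holder} and \eqref{geom}, for every $L\ge1$ there is $c_L>0$ such that
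\begin{equation}\label{lower}
r\le4s(z)\ \text{ and }\ f\le Lf(z)\text{ in }C^{f(z)}_r(z)\quad\Longrightarrow\quad\varrho(z)\ge c_Lr .
\end{equation}

\begin{prop}\label{prop:main}
For all $z\in I\times\R^{2d}$ we have
\begin{equation}\label{sup}
\delta(z)^{2d+1}f(z)^{1+d(m-1)}\lesssim\int_{I\times\R^{2d}}f .
\end{equation}
Moreover,
\begin{equation}\label{main}
\int_{\{f>0\}}\delta\,\frac f{\varrho^2}\dd z\lesssim\int_{I\times\R^{2d}}f\dd z .
\end{equation}
\end{prop}

The proof needs the following lemma. It says that a large value of $f$ is always accompanied by a sizeable set on which $f$ is large and regular.

\begin{lem}\label{lem:select}
There is $c_1=c_1(d,m)>0$ with the following property. Let $\eps>0$, $L\ge1$ and $0<r\le2s(z)$. Assume that $C^\eps_r(z)$ contains a point $z_0$ with $f(z_0)\ge L\eps$. Write $\lambda:=f(z')/\eps$, and let $E$ be the set of all $z'$ with
\begin{equation}\label{E}
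\lambda\ge L/2,\qquad z\in C^{f(z')}_{Kr}(z'),\qquad\varrho(z')\ge c_1\lambda^{-\gamma}r .
\end{equation}
Then, with a constant independent of $L$,
\[
\int_E\frac{\lambda^{1/4}}{|C^{f(z')}_r|}\dd z'\gtrsim1 .
\]
\end{lem}

\begin{proof}
Let $r_k:=\vartheta^kr$. Given $z_k$, put $M_k:=f(z_k)$. If $f\le2M_k$ in $C^{M_k}_{r_k}(z_k)$, stop. Otherwise choose $z_{k+1}$ in this cylinder with $f(z_{k+1})>2M_k$. By \eqref{geom},
\begin{equation}\label{chain}
C^{M_k}_{r_k}(z_k)\subset C^{M_k}_{K_0r}(z)\subset I\times\R^{2d}.
\end{equation}
Since $f$ is bounded, the process stops at some $k$. Write $M:=M_k$. Then $M\ge2^kL\eps$, and hence $r_k\ge(M/\eps)^{-\gamma}r$.

By Proposition \ref{prop:holder} there is $c\in(0,\frac12)$ such that $M/2\le f\le2M$ on $E_0:=C^M_{cr_k}(z_k)$. Let $z'\in E_0$. Then $f\le4f(z')$ in $C^M_{r_k/2}(z')$, so $\varrho(z')\gtrsim r_k$ by \eqref{lower} and \eqref{geom}. By \eqref{chain} and \eqref{geom},
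\[
z\in C^M_{2K_0r}(z')\subset C^{f(z')}_{Kr}(z').
\]
Thus $E_0\subset E$ if $c_1$ is small. On $E_0$ we have $\lambda\sim M/\eps$. Since $\gamma n=\frac14$, we also have $|E_0|\gtrsim(M/\eps)^{-1/4}|C^M_r|$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
\textit{Step 1: The pointwise bound.}
Let $\eps:=f(z)>0$, and apply Lemma~\ref{lem:select} with $z_0=z$, $L=1$ and $r=s(z)$. Since $\lambda\ge\frac12$ on $E$, we obtain $\eps|C^\eps_{s(z)}|\lesssim\int f$. This is \eqref{sup}.

\smallskip\noindent\textit{Step 2: The Fisher information.}
We show that
\begin{equation}\label{fisher}
\int\delta\,\cI(f)\dd z\lesssim\int f\dd z.
\end{equation}
For $\eps>0$ let $U_\eps$ be the set of all $z$ such that $C^\eps_{s(z)}(z)$ meets $\{f\ge\eps\}$. Let $g$ be the rescaling of $f$ on $C^\eps_{s(z)}(z)$. Test \eqref{entropy} with a cut-off supported in $C_2$, for a convex $\eta$ that vanishes on $[3,\infty)$ and has $\eta''\ge1$ on $[1,2]$. The functions $\eta(g)$ and $\beta(g)$ are bounded regardless of the size of $g$. Hence $\int_{C_1}\cE(g)1_{\{1\le g\le2\}}\lesssim1$, that is,
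\[
\frac{\delta(z)}{|C^\eps_{s(z)}|}\int_{C^\eps_{s(z)}(z)}\cI(f)1_{\{\eps\le f\le2\eps\}}\dd z'\lesssim\eps\,1_{U_\eps}(z).
\]
Integrate this in $z$. A given $z'$ lies in $C^\eps_{s(z)}(z)$ for all $z\in C^\eps_{s(z')/4}(z')$. By Fubini's theorem,
\[
\int_{\{\eps\le f\le2\eps\}}\delta\,\cI(f)\dd z'\lesssim\eps|U_\eps| .
\]

Next apply Lemma \ref{lem:select} at each $z\in U_\eps$, with $L=1$ and $r=s(z)$, and integrate in $z$. For a given $z'$, every $z$ that satisfies \eqref{E} lies in $C^{f(z')}_{2Ks(z')}(z')$ and has $s(z)\sim s(z')$. Therefore
\[
|U_\eps|\lesssim\int_{\{f\ge\eps/2\}}(f/\eps)^{1/4}\dd z'.
\]
We sum over $\eps\in2^{\mathbb Z}$. Since $\sum_{\eps\le2f}\eps^{3/4}f^{1/4}\lesssim f$, this proves \eqref{fisher}.

\smallskip
Now let $\Phi:=\delta f/\varrho^2$, and let $L\ge8$ be a constant to be chosen. We split $\{f>0\}$ into
\[
G_1:=\{\varrho=s\},\qquad
G_2:=\big\{z:\ \varrho(z)<s(z),\ f\le Lf(z)\text{ in }C^{f(z)}_{2\varrho(z)}(z)\big\},
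\]
and the remainder $G_3$. On $G_1$ we have $\Phi=16K^2f$.

\smallskip\noindent\textit{Step 3: The set $G_2$.}
Let $z\in G_2$, and let $g$ be the rescaling of $f$ on $W(z)$. Then $g(0)=1$, $\frac12\le g\le2$ in $C_1$, and $g\le L$ in $C_2$. Since $\varrho(z)<s(z)$, the function $g$ takes one of the values $\frac12$, $2$ somewhere in $\overline{C_1}$. We claim that
\begin{equation}\label{dissip}
\int_{C_1}|\nabla_vg|^2\gtrsim_L1 .
\end{equation}
By Proposition \ref{prop:holder}, the entropy solutions with these properties are equicontinuous on $\overline{C_1}$. If \eqref{dissip} were false, a sequence of them would converge uniformly on $\overline{C_1}$ to a nonconstant continuous function $g$ with $\nabla_vg=0$ in $C_1$. Then $Yg=\Delta_vg^m=0$. Hence $\nabla_xg=[\nabla_v,Y]g=0$ and $\partial_tg=0$, a contradiction.

Scaling back, \eqref{dissip} becomes
\begin{equation}\label{charge2}
\Phi(z)\lesssim_L\frac1{|W(z)|}\int_{W(z)}\delta\,\cI(f)\dd z'.
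\end{equation}
Let $z'\in W(z)$. Then $f(z')\sim f(z)$, and $\varrho(z')\gtrsim_L\varrho(z)$ by \eqref{lower}. On the other hand, $W(z)\subset C^{f(z')}_{C\varrho(z)}(z')$ and $\osc_{W(z)}f\ge f(z')/4$. Proposition \ref{prop:holder}, applied inside $W(z')$, therefore forces $\varrho(z')\lesssim\varrho(z)$.

For a given $z'$, the points $z\in G_2$ with $z'\in W(z)$ thus satisfy $|W(z)|\sim_L|W(z')|$. They lie in a cylinder of measure $\lesssim_L|W(z')|$. Integrating \eqref{charge2} and using \eqref{fisher}, we obtain
\[
\int_{G_2}\Phi\lesssim_L\int f .
\]

\smallskip\noindent\textit{Step 4: The set $G_3$.}
In this step no constant depends on $L$. Let $z\in G_3$. Lemma \ref{lem:select} applies with $\eps=f(z)$, $r=2\varrho(z)$ and the present $L$. Denote the resulting set by $E(z)$.

For $z'\in E(z)$ we have $\lambda\ge4$, so $z\notin W(z')$. By the second condition in \eqref{E}, this gives $\varrho(z')\le Kr=2K\varrho(z)$. Consequently $\Phi(z)\lesssim\lambda^{-1}\Phi(z')$ and $|W(z')|\lesssim|C^{f(z')}_r|$, whence
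\[
\Phi(z)\lesssim\int_{E(z)}\lambda^{-3/4}\,\frac{\Phi(z')}{|W(z')|}\dd z',\qquad\lambda=\frac{f(z')}{f(z)} .
\]
Fix $z'$ and an integer $i$. Consider those $z$ for which $z'\in E(z)$ and $2^i\le\lambda<2^{i+1}$. By the last two conditions in \eqref{E}, they lie in $C^{f(z')}_{C2^{i\gamma}\varrho(z')}(z')$. This cylinder has measure $\lesssim2^{i/4}|W(z')|$. Only indices with $2^{i+1}>L/2$ occur. Hence, for every $\ell>0$,
\[
\int_{G_3\cap\{f>\ell\}}\Phi\ \lesssim\sum_{2^{i+1}>L/2}2^{-i/2}\int_{\{f>4\ell\}}\Phi\ \lesssim\ L^{-1/2}\int_{\{f>4\ell\}}\Phi .
\]

\smallskip\noindent\textit{Step 5: Conclusion.}
Let $J(\ell):=\int_{\{f>\ell\}}\Phi$. If $L=L(d,m)$ is large enough, the preceding steps give
\[
J(\ell)\le C\int f+\tfrac12J(4\ell).
\]
Since $J(\ell)=0$ for $\ell\ge\|f\|_\infty$, finitely many iterations show that $J(\ell)\le2C\int f$. Letting $\ell\to0$ yields \eqref{main}.
\end{proof}

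\section{Application to the Cauchy Problem}\label{sec:appl}

We now convert \eqref{main} into bounds on derivatives and then remove the assumption of boundedness.

\begin{prop}\label{prop:deriv}
Let $f$ be a bounded, integrable entropy solution in $I\times\R^{2d}$, where $I$ is a bounded open interval. Then $Yf$, $D_v^2f^m$ and $\nabla_vf^{m/2}$ are functions. If $H(t)$ denotes any of the quantities
\[
\|Yf\|_{L^1},\quad\|D_v^2f^m\|_{L^1},\quad\|\nabla_vf^{m/2}\|_{L^2}^2,\quad[f^\mu]^p_{\sigma,p;x},\quad[f^\mu]^p_{\sigma,p;v}
\]
at time $t$, with the exponents of Theorem \ref{thm:sob}, then
\[
\int_I\operatorname{dist}(t,\partial I)\,H(t)\dd t\lesssim_\mu\int_I\|f(t)\|_{L^1}\dd t.
\]
\end{prop}

\begin{proof}
On $\{f>0\}$ define the lengths $\ell_v:=f^{(m-1)/2}\varrho$ and $\ell_x:=f^{(m-1)/2}\varrho^3$. Apply Lemma \ref{lem:smooth} to the rescaling of $f$ on $W(z)$. For every $\mu>0$ this gives
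\begin{equation}\label{pointwise}
\ell_x(z)|\nabla_xf^\mu|+\ell_v(z)|\nabla_vf^\mu|+\ell_v(z)^2|D_v^2f^\mu|\lesssim_\mu f(z)^\mu\qquad\text{in }C^{f(z)}_{\varrho(z)/2}(z).
\end{equation}
In particular, on $\{f>0\}$,
\[
|D_v^2f^m|+f^{-m}|\nabla_vf^m|^2\lesssim f/\varrho^2 .
\]
The right-hand side is locally integrable by \eqref{main}.

Let $G$ be smooth with $G=0$ on $[0,1]$ and $G(s)=s$ on $[2,\infty)$, and set $G_\eps(s):=\eps G(s/\eps)$. Then $G_\eps(f^m)$ vanishes near $\{f=0\}$, and $|D_v^2G_\eps(f^m)|\lesssim1_{\{f>0\}}f/\varrho^2$ uniformly in $\eps$. By dominated convergence, the distribution $D_v^2f^m$ is the function that equals the classical Hessian on $\{f>0\}$ and vanishes elsewhere. The same argument applies to $\nabla_vf^{m/2}$, and $Yf=\Delta_vf^m$. The first three bounds now follow from \eqref{main}.

For the seminorms, let $(\ell,k):=(\ell_x,1)$ if $h$ is a shift in $x$, and $(\ell,k):=(\ell_v,2)$ if it is a shift in $v$. Among the points $z-h$, $z$, $z+h$, let $z^*$ be one where $f$ is largest. We may assume that $f(z^*)>0$. Then
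\[
|f^\mu(z+h)-2f^\mu(z)+f^\mu(z-h)|\lesssim_\mu f(z^*)^\mu\min\{1,|h|/\ell(z^*)\}^k .
\]
This follows from \eqref{pointwise} at $z^*$ if $|h|<\ell(z^*)/16$, and it is trivial otherwise. Bound the $p$-th power of the right-hand side by the sum over the three possible positions of $z^*$, and integrate over $(x,v)$ and $h$. Since $0<\sigma<k$, we obtain
\[
[f^\mu(t)]^p_{\sigma,p}\lesssim_\mu\int_{\{f(t)>0\}}f^{\mu p}\ell^{-\sigma p}\dd x\dd v .
\]
In $x$ we have $\sigma p=\frac23$ and $\mu p=\frac{m+2}3$. In $v$ we have $\sigma p=2$ and $\mu p=m$. In both cases the integrand equals $f/\varrho^2$, and \eqref{main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong} and Theorem \ref{thm:sob}\,{\rm(i), (ii)}]
By Proposition \ref{prop:deriv}, Lemma \ref{lem:kato} applies to any two entropy solutions of \eqref{kpme}. This gives the $L^1$ contraction and hence uniqueness. Comparison with the zero solution gives $\|f(t)\|_{L^1}\le\|f_0\|_{L^1}$.

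Continuity is contained in Proposition \ref{prop:holder}. Estimate \eqref{sup} with $I=(t/2,2t)$ gives \eqref{smoothing}. For $0<t_0<T$, Proposition \ref{prop:deriv} with $I=(t_0,3T)$ yields
\[
\int_{t_0}^T(t-t_0)H(t)\dd t\lesssim_\mu T\|f_0\|_{L^1}.
\]
Letting $t_0\to0$ proves \eqref{BC} and Theorem \ref{thm:sob}\,(i), (ii).

It remains to prove existence. Approximate $f_0$ in $L^1$ by nonnegative data in $C_c^\infty$, without increasing the supremum. The solutions given by Lemma \ref{lem:exist} form a Cauchy sequence in $C([0,\infty);L^1)$. By \eqref{smoothing}, they are uniformly bounded on $\{t>t_0\}$ for every $t_0>0$. As in the proof of Lemma \ref{lem:exist}, \eqref{entropy} passes to the limit. The limit also satisfies $\|f\|_{L^\infty}\le\|f_0\|_{L^\infty}$.
\end{proof}

\appendix

\section{Entropy Solutions}

We record the standard arguments behind comparison and existence.

\begin{lem}\label{lem:kato}
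Let $f,g\ge0$ be locally bounded distributional solutions of $Yf=\Delta_vf^m$ in $(0,T)\times\R^{2d}$ with $Yf,Yg\in L^1_{loc}$. Then
\[
Y(f-g)_+\le\Delta_v(f^m-g^m)_+\qquad\text{in }\mathcal D'.
\]
If in addition $f,g\in C([0,T);L^1)$ are bounded on $\{t>t_0\}$ for every $t_0>0$, then $\|(f-g)_+(t)\|_{L^1}$ is nonincreasing.
\end{lem}

\begin{proof}
In free variables, $f-g$ is locally absolutely continuous in $t$. Hence
\[
Y(f-g)_+=1_{\{f>g\}}Y(f-g)=1_{\{f^m>g^m\}}\Delta_v(f^m-g^m).
\]
Kato's inequality in $v$ gives the first claim. For the second, test with $\chi(w/R)$, where $\chi$ is a cut-off. On compact subintervals of $(0,T)$ the error is $O(R^{-2})$, because $f^m$ and $g^m$ are integrable there. Let $R\to\infty$.
\end{proof}

\begin{lem}\label{lem:exist}
For $0\le f_0\in C_c^\infty(\R^{2d})$, problem \eqref{kpme} has an entropy solution with $f\le\|f_0\|_{L^\infty}$.
\end{lem}

\begin{proof}
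In free variables, consider the uniformly parabolic problem
\[
\partial_tg=X\cdot X\big((g+\eps)^m-\eps^m\big)+\eps\Delta_wg,\qquad g(0)=f_0 .
\]
Its classical solution satisfies $0\le g\le\|f_0\|_{L^\infty}$ and conserves mass. The coefficients do not depend on $w$, so the $L^1$ contraction gives $\|\nabla_wg(t)\|_{L^1}\le\|\nabla_wf_0\|_{L^1}$. On bounded time intervals, the equation then bounds $\partial_tg$ in $L^\infty_tW^{-1,1}$ and the second moments of $g$, uniformly in $\eps\le1$. A subsequence therefore converges in $C([0,T];L^1)$ for every $T$.

For convex $\eta$, the chain rule gives
\[
\partial_t\eta(g)-X\cdot X\beta_\eps(g)-\eps\Delta_w\eta(g)+|X\omega_\eta(g)|^2\le0,
\]
where $\beta_\eps'(s)=m(s+\eps)^{m-1}\eta'(s)$ and $\omega_\eta'(s)=(ms^{m-1}\eta''(s))^{1/2}$. The choice $\eta(s)=s^2$ bounds $Xg^{(m+1)/2}$ in $L^2_{loc}$. By weak lower semicontinuity, the inequality passes to the limit $f$. Finally, $\omega_\eta(f)$ is a $C^1$ function of $f^{(m+1)/2}$, so that $|X\omega_\eta(f)|^2=\eta''(f)\cE(f)$.
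\end{proof}

\section{Estimates Away from Vacuum}

The following lemma is obtained by applying a Schauder-type estimate to differences of solutions.

\begin{lem}\label{lem:smooth}
Let $g$ be an entropy solution in $C_1$ with $\frac12\le g\le2$. Then $g\in C^1$, the Hessian $D_v^2g$ is continuous, and $|\nabla_{t,x,v}g|+|D_v^2g|\lesssim1$ in $C_{1/2}$.
\end{lem}

\begin{proof}
\textit{Step 1: An $L^2$ bound.}
Let $a_0>0$, and let $G\in L^2$ have compact support. The solution $u$ of $(Y-a_0\Delta_v)u=\Delta_vG$ that vanishes in the far past satisfies
\begin{equation}\label{L2}
\|u\|_{L^2}\le\frac2{a_0}\|G\|_{L^2}.
\end{equation}
This is the dual form of an estimate of Bouchut \cite{Bou}, and it can be checked as follows. Take the Fourier transform in the free variables, with frequencies $(k,\xi)$, and set $\xi_t:=\xi-tk$. Then $\hat u$ is obtained from $-\hat G$ through the kernel
\[
1_{\{t'<t\}}\,|\xi_{t'}|^2\exp\Big(-a_0\int_{t'}^t|\xi_\tau|^2\dd\tau\Big).
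\]
Its integral in $t'$ is at most $1/a_0$. Its integral in $t$ is at most $4/a_0$, because $\int_{t'}^t|\xi_\tau|^2\dd\tau\ge\frac14(t-t')|\xi_{t'}|^2$. Schur's test gives \eqref{L2}.

\smallskip\noindent\textit{Step 2: A H\"older estimate.}
Let $\Omega'\Subset\Omega\subset C_1$ and $\alpha\in(0,1)$. Let $u$ be bounded and continuous with $Yu=\Delta_v(au)$ in $\Omega$, where $a\in C^\alpha(\Omega)$ is bounded away from zero. We claim that
\begin{equation}\label{schauder}
\|u\|_{C^{\alpha/3}(\Omega')}\le C\|u\|_{L^\infty(\Omega)},
\end{equation}
where $C$ depends only on $d$, $\alpha$, the two sets and the bounds on $a$.

Fix $z_0\in\Omega'$, put $a_0:=a(z_0)$, and let $r$ be small. Let $u_r$ be the solution of Step 1 with $G:=(a-a_0)u1_{C_r(z_0)}$. Then $\|u_r\|_{L^2}\le Cr^\alpha|C_r|^{1/2}\|u\|_\infty$. The difference $u-u_r$ solves $(Y-a_0\Delta_v)(u-u_r)=0$ in $C_r(z_0)$. By hypoellipticity, after rescaling, its gradient is bounded in the half cylinder by its $L^2$ oscillation. Hence
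\[
\omega(r):=\inf_{c\in\R}\Big(\frac1{|C_r|}\int_{C_r(z_0)}|u-c|^2\Big)^{1/2}
\]
satisfies, for $0<\theta\le\frac12$,
\[
\omega(\theta r)\le C\theta\,\omega(r)+C\theta^{-n/2}r^\alpha\|u\|_\infty .
\]
Iterating with a small fixed $\theta$ gives $\omega(r)\le Cr^\alpha\|u\|_\infty$. Campanato's argument then shows that $|u(z)-u(z_0)|\le Cr^\alpha\|u\|_\infty$ for $z\in C_r(z_0)$. This implies \eqref{schauder}.

\smallskip\noindent\textit{Step 3: Difference quotients.}
By Theorem \ref{thm:linear}\,(ii), $g$ is locally H\"older continuous with uniform bounds. Let $(\tau_h)$ be the flow of one of the vector fields
\[
\partial_t,\qquad\partial_{x_i},\qquad\partial_{v_i}+t\partial_{x_i}.
\]
These flows preserve the equation. Thus $u_h:=g(\tau_h\,\cdot)-g$ solves $Yu_h=\Delta_v(au_h)$, where
\[
a:=m\int_0^1(g+su_h)^{m-1}\dd s
\]
is H\"older continuous and positive, uniformly in $h$.

Suppose that $\|u_h\|_\infty\lesssim|h|^\kappa$ on an interior set. By \eqref{schauder}, the quotients $u_h/|h|^\kappa$ are bounded in $C^{\alpha/3}$ on a smaller set. We apply \cite[Lemma 5.6]{CC} along the orbits of $\tau_h$. It improves the exponent $\kappa$ to $\kappa+\alpha/3$ if this number is less than $1$, and to $1$ if it is greater than $1$. Decreasing $\alpha$ slightly, we avoid equality. After finitely many steps, $u_h/h$ is bounded in $C^{\alpha/3}$.

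The vector fields above span $\R^{1+2d}$, so $g$ is bounded in $C^{1,\alpha/3}(C_{3/4})$. Then $\Delta_vg^m=Yg$ is H\"older continuous. Schauder's estimate for the Poisson equation in $v$ shows that $D_v^2g^m$, and hence $D_v^2g$, is continuous and bounded in $C_{1/2}$.
\end{proof}

\end{document}
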